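# A short proof of the simplicity criterion for twisted C\*-algebras of Deaconu–Renault groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Brownlowe and Sims proved that a twisted C\*-algebra of a minimal Deaconu–Renault groupoid is simple if and only if an associated spectral action is minimal. We give a short, elementary proof. The functions on the space of this action form a commutative subalgebra, and a single norm estimate shows that this subalgebra meets every nonzero ideal. The proof uses no earlier uniqueness theorem, induced algebras, Fell bundles or amenability theory, and it does not need second countability.

## 1. Introduction

### The theorem

Let $T$ be an action of $\mathbb N^k$ by local homeomorphisms on a nonempty locally compact Hausdorff space $X$. Its *Deaconu–Renault groupoid* is
$$G=\{(x,m-n,y): m,n\in\mathbb N^k,\ T^mx=T^ny\},\qquad (x,p,y)(y,q,w)=(x,p+q,w).$$
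We write $\gamma=(r(\gamma),c(\gamma),s(\gamma))$, put $p_x=(x,p,x)$, and identify $x$ with $0_x$. For $U,V\subseteq X$ let
$$[U,m,n,V]=\{(x,m-n,y):x\in U,\ y\in V,\ T^mx=T^ny\}.$$
With $U,V$ open, these sets form a basis for a topology making $G$ a locally compact Hausdorff étale groupoid [SW, §3]. A groupoid or an action is *minimal* if all its orbits are dense. Ideals are closed and two-sided.

Let $\sigma$ be a continuous normalised $\mathbb T$-valued $2$-cocycle on $G$. The algebra $C^*(G,\sigma)$ is the universal C\*-completion of $C_c(G)$ under the operations
$$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}\sigma(\alpha,\beta)f(\alpha)g(\beta),\qquad f^*(\gamma)=\overline{\sigma(\gamma,\gamma^{-1})f(\gamma^{-1})}.$$

Let $\mathcal I$ be the interior of the closed subgroupoid $\operatorname{Iso}(G)=\{\gamma:r(\gamma)=s(\gamma)\}$, and put
$$P=\{m-n: T^m=T^n\text{ on some nonempty open set}\}.$$
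This is the set $P_T$ of [ABS, Definition 3.1], since the open set can be shrunk. When $G$ is minimal, $P$ is a group and $\mathcal I=\{p_x:p\in P,\ x\in X\}$ (Lemma 1).

For minimal $G$, call $\sigma$ *adapted* if there is a bicharacter $\omega$ of $P$ such that

- $\sigma(p_x,q_x)=\omega(p,q)$ for all $x\in X$ and $p,q\in P$, and
- $\omega(z,\cdot)=\omega(\cdot,z)=1$ for every $z$ in the subgroup
$$Z=\{z\in P:\omega(z,p)=\omega(p,z)\text{ for all }p\in P\}.$$

For $\gamma\in G$ and $p\in P$ put
$$\tau_\gamma(p)=\sigma(\gamma,p_{s(\gamma)})\,\sigma(\gamma p_{s(\gamma)},\gamma^{-1})\,\overline{\sigma(\gamma,\gamma^{-1})}.\tag{1}$$
For adapted $\sigma$, the *spectral action* on $Y=X\times\widehat Z$ is
$$\theta_\gamma(s(\gamma),\chi)=(r(\gamma),\ \tau_\gamma|_Z\,\chi).\tag{2}$$

**Theorem.**

(a) *If $G$ is not minimal, then $C^*(G,\sigma)$ is not simple.*

(b) *Suppose that $G$ is minimal. Then every $\sigma$ is cohomologous to an adapted cocycle, which has an isomorphic C\*-algebra. For every adapted $\sigma$, formula (2) defines a continuous action $\theta$ of $G/\mathcal I$ on $Y$, and $C^*(G,\sigma)$ is simple if and only if $\theta$ is minimal.*

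For second-countable $X$, this is the main theorem of Armstrong, Brownlowe and Sims [ABS, Theorem 6.1], together with the facts needed to state it.

### Previous proofs

Kumjian, Pask and Sims [KPS] introduced the spectral action and proved the theorem for row-finite $k$-graphs without sources. They realise the algebra by a Fell bundle over $G/\mathcal I$ and identify $\theta$ with the Ionescu–Williams action on a primitive ideal space.

The only proof of the general case that I know is the one in [ABS]. It works with the subalgebra $C^*(\mathcal I,\sigma)$, which is in general noncommutative, and has four main ingredients.

1. Armstrong's uniqueness theorem [A] shows that this subalgebra meets every nonzero ideal.
2. The subalgebra is realised as an induced algebra, using C\*-bundles [ABS, §5 and Appendix A].
3. Its ideals are classified, using the simplicity of nondegenerate twisted group algebras [Gr, Proposition 32].
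4. Nine further lemmas and propositions [ABS, §6] relate these ideals to $\theta$ and construct a nonfaithful GNS representation when $\theta$ is not minimal.

The general results on simplicity and ideal structure in [BCFS], [CN] and [Bo] concern untwisted algebras.

### What is new

We work instead with a commutative subalgebra $D\cong C_0(Y)$. The key step is Proposition 2, a direct proof that $D$ already meets every nonzero ideal. It replaces ingredients 1–3. Since ideals of $D$ correspond to open subsets of $Y$, ingredient 4 reduces to one commutation identity (Proposition 3). The proof also removes second countability and extends to other $\mathbb Z^k$-graded groupoids (see the final remark).

The individual devices are classical. Cutting down near a point of small isotropy is familiar from [R], [AS] and [BNRSW]. Averaging over inner automorphisms is the usual argument for noncommutative tori (compare [Sl]). Proposition 3 is a concrete instance of standard facts about regular inclusions [EP]. Lemma 1 and the conjugation formula behind (4) come from [KPS].

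Everything we use is proved below, apart from textbook facts about C\*-algebras and étale groupoids. Sections 2 and 3 prove the criterion for the reduced algebra. Section 4 gives short proofs of two known background facts: adapted cocycles exist, and the full and reduced algebras agree.

## 2. Set-up

### The regular representation

Let $(\delta_\eta)_{\eta\in G}$ be the standard basis of $\ell^2(G)$. Define partial isometries $L_\gamma$ by $L_\gamma\delta_\eta=\sigma(\gamma,\eta)\delta_{\gamma\eta}$ if $s(\gamma)=r(\eta)$, and $L_\gamma\delta_\eta=0$ otherwise. The cocycle identity gives
$$L_\alpha L_\beta=\sigma(\alpha,\beta)L_{\alpha\beta},\qquad L_\gamma^*=\overline{\sigma(\gamma,\gamma^{-1})}\,L_{\gamma^{-1}},\tag{3}$$
where the product is $0$ if $\alpha,\beta$ are not composable.

The space $C_c(G)$ is spanned by the spaces $C_c(B)$ with $B$ an open bisection. We identify $f\in C_c(G)$ with the strongly convergent sum $\sum_\gamma f(\gamma)L_\gamma$, so that $f(\gamma)=\langle f\delta_{s(\gamma)},\delta_\gamma\rangle$. The norm closure of $C_c(G)$ is the reduced algebra
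$$A=C^*_r(G,\sigma).$$
It contains $C_0(X)$, and for $h\in C_0(X)$ we have $hL_\gamma=h(r(\gamma))L_\gamma$ and $L_\gamma h=h(s(\gamma))L_\gamma$.

From now on $G$ is minimal, except in the proof of (a) and in Lemma 5.

**Lemma 1.** *The set $P$ is a subgroup of $\mathbb Z^k$, the set $\{p_x:x\in X\}$ is an open bisection for each $p\in P$, and $\mathcal I$ is the union of these bisections. Moreover, $\mathcal I$ is closed.*

*Proof.* For $p\in\mathbb Z^k$, the set $O_p=\{x:p_x\in\mathcal I\}=s(\mathcal I\cap c^{-1}(p))$ is open. It is invariant, because $B\mathcal IB^{-1}$ is an open subset of $\operatorname{Iso}(G)$ for every open bisection $B$. By minimality, $O_p$ is $\varnothing$ or $X$.

If $T^m=T^n$ on a nonempty open set $U$, shrink $U$ so that $T^m$ is injective on it. Then $[U,m,n,U]\subseteq\mathcal I$, so $O_{m-n}\neq\varnothing$. Conversely, if $p_x\in\mathcal I$, write $p=m-n$ with $T^mx=T^nx$. Then $T^m=T^n$ on the nonempty open set $s(\mathcal I\cap[X,m,n,X])$.

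Thus $O_p=X$ for $p\in P$, and $O_p=\varnothing$ otherwise. It follows that $\{p_x:x\in X\}=\mathcal I\cap c^{-1}(p)$ is open for $p\in P$, and that $\mathcal I=\operatorname{Iso}(G)\cap c^{-1}(P)$ is closed. Since $\mathcal I$ is a subgroupoid, $P$ is a group. ∎

For $p\in P$, put $u_p=\sum_{x\in X}L_{p_x}$. This is a unitary commuting with $C_0(X)$. By Lemma 1, multiplication by $u_p$ or $u_p^*$ on either side preserves $C_c(G)$. So $u_p$ is a multiplier of $A$, and conjugation by $u_p$ preserves every ideal.

By (3), definition (1) says that $L_\gamma L_{p_{s(\gamma)}}L_\gamma^*=\tau_\gamma(p)L_{p_{r(\gamma)}}$. Equivalently,
$$L_\gamma u_p=\tau_\gamma(p)\,u_pL_\gamma.\tag{4}$$
In particular, the continuous map $\gamma\mapsto\tau_\gamma(p)$ is a homomorphism $G\to\mathbb T$.

### The subalgebra $D$

Now let $\sigma$ be adapted, so that $u_pu_q=\omega(p,q)u_{p+q}$. Then $z\mapsto u_z$ is a unitary representation of $Z$ that commutes with $L_\gamma$ for all $\gamma\in\mathcal I$. By (4), each $\tau_\gamma|_Z$ is a character, and it is trivial for $\gamma\in\mathcal I$. Hence (2) is a continuous action of $G$ that descends to $G/\mathcal I$.

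For an open bisection $B$, the maps $\theta_\gamma$ with $\gamma\in B$ combine to a homeomorphism
$$\theta_B:s(B)\times\widehat Z\to r(B)\times\widehat Z$$
between open subsets of $Y$. Orbit closures are therefore invariant. So $\theta$ is minimal exactly when $\varnothing$ and $Y$ are the only invariant open sets.

For $z\in Z$ define $\hat z\in C(\widehat Z)$ by $\hat z(\chi)=\overline{\chi(z)}$. The commuting representations of $C_0(X)$ and $C^*(Z)\cong C(\widehat Z)$ give a \*-homomorphism
$$j:C_0(Y)\to A,\qquad j(h\otimes\hat z)=hu_z.$$
Checking on the functions $h\otimes\hat z$ shows that
$$\langle j(F)\delta_x,\delta_x\rangle=\int_{\widehat Z}F(x,\chi)\,d\chi.$$
Applying this to $|F|^2$ shows that $j$ is injective. We identify $C_0(Y)$ with its image
$$D=\overline{\operatorname{span}}\{hu_z:h\in C_c(X),\ z\in Z\}\supseteq C_0(X).$$
For open $W\subseteq Y$, extension by zero identifies $C_0(W)$ with an ideal of $D$, and every ideal of $D$ has this form.

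## 3. Proof of the criterion

**Proposition 2.** *If $J$ is an ideal of $A$ and $J\cap D=0$, then $J=0$.*

*Proof.* The quotient map $A\to A/J$ is injective on $D$, hence isometric on $D$. We claim that
$$|f(x)|\le\|f+J\|\qquad\text{for all }f\in C_c(G),\ x\in X.\tag{5}$$

*Cutting down.* Let $K=\operatorname{supp}(f)\setminus\mathcal I$, a compact set. The set $K\cap\operatorname{Iso}(G)$ is compact, and it has empty interior because it misses $\mathcal I$. Write it as a finite union of compact sets, each inside an open bisection. This shows that $N=s(K\cap\operatorname{Iso}(G))$ is a finite union of closed nowhere dense sets. By continuity, it suffices to prove (5) for $x\notin N$.

For such $x$, the compact set $(r,s)(K)\subseteq X\times X$ misses $(x,x)$. It therefore misses $V\times V$ for some open neighbourhood $V$ of $x$. Choose $h\in C_c(V)$ with $0\le h\le 1$ and $h(x)=1$. The function $(hfh)(\gamma)=h(r(\gamma))f(\gamma)h(s(\gamma))$ vanishes off $\mathcal I$. Hence
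$$hfh=\sum_{p\in P}h_pu_p,\qquad\text{where }h_p(y)=h(y)^2f(p_y).$$
The sum is finite, each $h_p$ lies in $C_c(X)$, and $h_0(x)=f(x)$.

*Averaging.* Let $S$ be a finite generating set of $P$ containing $0$, and put
$$M(a)=\frac1{|S|}\sum_{q\in S}u_qau_q^*\qquad(a\in A).$$
Then $\|M(a)+J\|\le\|a+J\|$, and
$$M(h_pu_p)=\mu_p\,h_pu_p,\qquad\text{where }\mu_p=\frac1{|S|}\sum_{q\in S}\omega(q,p)\overline{\omega(p,q)}.$$
If $p\in Z$, then $\mu_p=1$. If $p\notin Z$, then $\mu_p$ is an average of points of $\mathbb T$ that are not all equal, so $|\mu_p|<1$. Therefore $M^n(hfh)$ converges in norm to
$$d=\sum_{p\in Z}h_pu_p\in D.$$
This proves (5), because
$$|f(x)|=|\langle d\delta_x,\delta_x\rangle|\le\|d\|=\|d+J\|\le\|hfh+J\|\le\|f+J\|.$$

By density, $|\langle a\delta_x,\delta_x\rangle|\le\|a+J\|$ for all $a\in A$ and $x\in X$. Taking $a=b^*b$ with $b\in J$ shows that $J\delta_x=0$. Every basis vector $\delta_\gamma$ lies in $A\delta_{s(\gamma)}$, so $J\delta_\gamma=0$ as well. Thus $J=0$. ∎

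**Proposition 3.** *An open set $W\subseteq Y$ is $\theta$-invariant if and only if $C_0(W)=J\cap D$ for some ideal $J$ of $A$.*

*Proof.* For an open bisection $B$, we have the following identity in $A$:
$$Ff=f\,(F\circ\theta_B)\qquad\text{for }f\in C_c(B),\ F\in C_0(r(B)\times\widehat Z).\tag{6}$$
It suffices to check this for $F=h\otimes\hat z$ with $h\in C_c(r(B))$. In that case $F\circ\theta_B=h'\otimes\hat z$, where $h'(s(\gamma))=h(r(\gamma))\overline{\tau_\gamma(z)}$ for $\gamma\in B$. By (4), $hu_zL_\gamma=L_\gamma h'u_z$ for $\gamma\in B$. Multiplying by $f(\gamma)$ and summing gives (6).

Suppose that $J\cap D=C_0(W)$ and that $\theta_\gamma(y)\in W$. Choose an open bisection $B\ni\gamma$ and $f\in C_c(B)$ with $f(\gamma)=1$. Choose $F\in C_0(W\cap(r(B)\times\widehat Z))$ with $F(\theta_\gamma(y))=1$. Since $f^*f\in C_0(X)$, the element
$$f^*Ff=(f^*f)(F\circ\theta_B)$$
lies in $J\cap D$. Its value at $y$ is $1$, so $y\in W$. Hence $W$ is invariant.

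Conversely, let $W$ be invariant. Put $J=\overline{\operatorname{span}}\,A\,C_0(W)$, a closed left ideal containing $C_0(W)$. Given $F\in C_0(W)$ and $f\in C_c(B)$, choose $h\in C_c(r(B))$ with $hf=f$. By (6) and invariance,
$$Ff=(Fh)f=f\,\big((Fh)\circ\theta_B\big)\in A\,C_0(W).$$
So $J$ is a two-sided ideal. An approximate identity $(e_i)$ of $C_0(W)$ is a right approximate identity for $J$. Thus every $d\in J\cap D$ satisfies $d=\lim de_i\in C_0(W)$. ∎

**The criterion in (b), for $A$.** Suppose that $\theta$ is minimal, and let $J\neq0$ be an ideal. Write $J\cap D=C_0(W)$. The open set $W$ is nonempty by Proposition 2 and invariant by Proposition 3, so $W=Y$. Hence $J$ contains $C_0(X)$, and therefore $C_0(X)C_c(G)=C_c(G)$. So $J=A$.

If $\theta$ is not minimal, there is an invariant open set $W\ne\varnothing,Y$. Proposition 3 gives an ideal $J$ with $0\neq J\cap D\neq D$, so $A$ is not simple. ∎

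**Part (a), for $A$.** The proof of Proposition 3 works for arbitrary $G$ and $\sigma$ if $Z$ is replaced by $\{0\}$. Then $u_0=1$, $Y=X$, $D=C_0(X)$, and $\theta$ is the usual action on the unit space. If $G$ is not minimal, a nonempty proper invariant open subset of $X$ therefore gives a nonzero proper ideal. ∎

## 4. The two background facts

The first is contained in [ABS, Proposition 4.2], which follows [KPS]. The unitaries $u_p$ allow a direct construction.

**Lemma 4.** *If $G$ is minimal, every $\sigma$ is cohomologous to an adapted cocycle $\sigma'$, and $C^*(G,\sigma')\cong C^*(G,\sigma)$.*

*Proof.* Recall that (4) holds for arbitrary $\sigma$. Fix $p,q\in P$. The continuous function $x\mapsto\tau_{q_x}(p)$ is constant on orbits, because $q_{r(\gamma)}=\gamma q_{s(\gamma)}\gamma^{-1}$ and $\gamma\mapsto\tau_\gamma(p)$ is a homomorphism into $\mathbb T$. By minimality it is a constant $\lambda(q,p)$, which is multiplicative in $q$. Summing (4) over $\gamma=q_x$, $x\in X$, gives
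$$u_qu_p=\lambda(q,p)u_pu_q.$$
Hence $\lambda(p,p)=1$ and $\lambda(p,q)=\overline{\lambda(q,p)}$, so $\lambda$ is a bicharacter.

Let $Z=\{z\in P:\lambda(z,\cdot)=1\}$. By the Smith normal form, $P$ has a basis $e_1,\dots,e_l$ such that $Z=\bigoplus_i d_i\mathbb Ze_i$ for some integers $d_i\ge0$. For $p=\sum_i p_ie_i$ put $v_p=u_{e_1}^{p_1}\cdots u_{e_l}^{p_l}$. Reordering factors gives
$$v_pv_q=\omega(p,q)v_{p+q},\qquad\text{where }\omega(p,q)=\prod_{i>j}\lambda(p_ie_i,q_je_j).\tag{7}$$
The bicharacter $\omega$ satisfies $\omega(p,q)\overline{\omega(q,p)}=\lambda(p,q)$, as one checks on basis vectors. So $Z$ is the subgroup attached to $\omega$ in Section 1. If $z\in Z$, then every $z_ie_i$ lies in $Z$, and hence $\omega(z,\cdot)=\omega(\cdot,z)=1$.

By (3), $v_p=\sum_xb(p_x)L_{p_x}$ for a continuous function $b:\mathcal I\to\mathbb T$ with $b|_X=1$. Since $\mathcal I$ is clopen, setting $b=1$ off $\mathcal I$ extends $b$ continuously to $G$. Put
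$$\sigma'(\alpha,\beta)=b(\alpha)b(\beta)\overline{b(\alpha\beta)}\,\sigma(\alpha,\beta).$$
Comparing coefficients in (7) gives $\sigma'(p_x,q_x)=\omega(p,q)$, so $\sigma'$ is adapted. Pointwise multiplication by $b$ is a \*-isomorphism $C_c(G,\sigma')\to C_c(G,\sigma)$, and it extends to the universal completions. ∎

The second fact is usually deduced from amenability of $G$ [SW, Lemma 3.5]. The following direct proof needs no countability assumption.

**Lemma 5.** *For every Deaconu–Renault groupoid $G$ and every $\sigma$, the regular representation $\pi:C^*(G,\sigma)\to A$ is injective.*

*Proof.* Write $\|\cdot\|_{\max}$ for the universal norm and $\|\cdot\|$ for the norm of $A$. If $g$ is supported in an open bisection, then $g^*g\in C_c(X)$, so $\|g\|_{\max}\le\|g\|_\infty$. By a partition of unity, each compact $C\subseteq G$ therefore has a constant $N_C$ such that
$$\|g\|_{\max}\le N_C\|g\|_\infty\le N_C\|g\|\qquad\text{whenever }\operatorname{supp}g\subseteq C.\tag{8}$$

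Let $f\in C_c(c^{-1}(0))$. The open sets $[X,n,n,X]$ increase with $n$ and cover $c^{-1}(0)$. So $f$ is supported in a subgroupoid $C=[K,n,n,K]$ with $K$ compact.

This subgroupoid is compact. To see this, write $K$ as a finite union of compact sets $K_i$, each inside an open set on which $T^n$ is injective. Then $[K_i,n,n,K_j]$ lies in an open bisection, and its image under $s$ is the compact set $K_j\cap(T^n)^{-1}(T^nK_i)$.

All powers of $f^*f$ are supported in $C$. Applying (8) to $(f^*f)^m$ gives $\|f\|_{\max}^{2m}\le N_C\|f\|^{2m}$ for all $m\ge1$, so $\|f\|_{\max}=\|f\|$. Thus $\pi$ is isometric on the closure $A_0$ of $C_c(c^{-1}(0))$ in $C^*(G,\sigma)$.

The formula $\beta_t(f)(\gamma)=t^{c(\gamma)}f(\gamma)$ defines a strongly continuous action of $\mathbb T^k$ on $C^*(G,\sigma)$. It preserves $\ker\pi$, because the unitaries $\delta_\gamma\mapsto t^{c(\gamma)}\delta_\gamma$ implement it on $\ell^2(G)$. If $a\in\ker\pi$, then
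$$\int_{\mathbb T^k}\beta_t(a^*a)\,dt\in A_0\cap\ker\pi=0.$$
The integrand is positive and continuous, so $a=0$. ∎

Together with Sections 2 and 3, Lemmas 4 and 5 complete the proof of the theorem.

**Remark.** The maps $T^n$ were used only to show that $P=c(\mathcal I)$ and to prove Lemma 5. Let $G$ be any locally compact Hausdorff étale groupoid with unit space $X$ and a continuous homomorphism $c:G\to\mathbb Z^k$ that is injective on each isotropy group. Then $(r,c,s)$ embeds $G$ algebraically in $X\times\mathbb Z^k\times X$. With $P$ defined as $c(\mathcal I)$, the same proof gives the theorem for $C^*_r(G,\sigma)$.
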